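\documentclass[10pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\A}{\mathcal A}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}

\subjclass[2020]{46E15, 46B03 (primary); 46B26, 03E15, 54H05 (secondary).}

\begin{document}

\title[$C(K)$-spaces over Rosenthal compacta]{Squares and isomorphism classes of $C(K)$-spaces over Rosenthal compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

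\begin{abstract}
We construct a separable Rosenthal compactum $K$ such that $C(K)\oplus C(K)$ is not isomorphic to a quotient of a subspace of $C(K)$. We also obtain continuum many such compacta whose spaces of continuous functions are pairwise incomparable in the same sense. The compacta are induced by closed almost disjoint families. We show that a Borel almost disjoint family never induces a non-separable space with few operators, although it can do so up to a meagre set.
\end{abstract}

\maketitle

\section{Introduction and main results}

If $K$ is an infinite compact metric space, then $C(K)$ is isomorphic to its square, and there are exactly $\aleph_1$ such Banach spaces up to isomorphism. Both facts come from the classification theorems of Bessaga and Pe{\l}czy\'nski \cite{BP} and Milutin \cite{Mi}. Neither survives for general compacta. For example, Semadeni \cite{Se} proved that $C[0,\omega_1]$ is not isomorphic to its square.

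Counterexamples already occur among the separable compacta induced by almost disjoint families. A family $\A$ of infinite subsets of a countable set $\Omega$ is \emph{almost disjoint} if any two of its members have finite intersection. It induces a compact space $K_\A=\Omega\cup\A\cup\{\infty\}$, described in Section~\ref{sec:notation}, and we write $X_\A$ for the space of continuous functions on $K_\A$ which vanish at $\infty$. This space is isomorphic to $C(K_\A)$. Its use in Banach space theory goes back to Johnson and Lindenstrauss \cite{JL}.

Marciszewski \cite{Ma88} found a family $\A$ for which $C(K_\A)$ is not isomorphic to its square. Under the Continuum Hypothesis, Koszmider \cite{Ko} found an uncountable family for which $X_\A$ has \emph{few operators}: each operator is a scalar multiple of the identity plus an operator with separable range. He also posed several problems about the decompositions, squares and isomorphism classes of these spaces. Koszmider and Laustsen \cite{KL} later obtained few operators in ZFC. Building on work of Marciszewski and Pol \cite{MP09}, Cabello S\'anchez, Castillo, Marciszewski, Plebanek and Salguero-Alarc\'on \cite{CCMPS} showed that there are $2^{\mathfrak c}$ isomorphism classes.

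These results rest on transfinite diagonalisation or on counting, and they do not produce definable families. The natural definable class is that of the \emph{Rosenthal compacta}, the pointwise compact sets of functions of the first Baire class on a Polish space. The space $K_\A$ belongs to it whenever $\A$ is a Borel subset of $2^\Omega$. Such compacta were studied in \cite{MP12}, and Koszmider's problems were taken up for separable Rosenthal compacta in \cite{CCMPS}. In this class, function spaces have been distinguished by indices of Borel complexity; see \cite{Ma89,MP09,CCMPS}. These indices take at most $\aleph_1$ values, so they leave room for a theory much like the metrisable one. To the best of our knowledge, the following forms of Koszmider's problems have remained open.

\begin{question}\label{q}
Consider the uncountable Borel almost disjoint families $\A$.
\begin{enumerate}[label=(\alph*)]
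\item Is $C(K_\A)$ always isomorphic to its square?
\item Are there, in ZFC, continuum many pairwise non-isomorphic spaces $C(K_\A)$?
\item Can $X_\A$ have few operators?
\end{enumerate}
\end{question}

We answer all three parts. The first two follow from a rigidity theorem, which applies even to operators defined only on a subspace. We regard elements of $X_\A^a$ as functions with values in $\K^a$, where $\K$ is the scalar field.

\begin{theorem}\label{th:main}
There is an almost disjoint family $\A\subseteq2^\Omega$, homeomorphic to the Cantor set, with the following property. Let $a\in\N$, let $Y$ be a closed subspace of $X_\A^a$ and let $T\colon Y\to X_\A$ be an operator. Then there is a meagre subset $M$ of $\A$ such that
\[
 f(A)=0\quad\Longrightarrow\quad (Tf)(A)=0
 \qquad(f\in Y,\ A\in\A\setminus M).
\]
\end{theorem}

In particular, every operator on $X_\A$ acts as a multiplication at a comeagre set of points of $\A$. This gives a negative answer to Question~\ref{q}(a).

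\begin{corollary}\label{cor:square}
There is a separable Rosenthal compactum $K$ such that $C(K)^b$ is isomorphic to a quotient of a subspace of $C(K)^a$ only if $b\leq a$. Moreover, $C(K)$ is not isomorphic to $Z^n$ for any Banach space $Z$ and any $n\geq2$.
\end{corollary}

It also gives a positive answer to Question~\ref{q}(b). Since there are only $\mathfrak c$ Borel families, the number of spaces below is the largest possible.

\begin{corollary}\label{cor:many}
There are uncountable closed almost disjoint families $\A_I$, indexed by the non-empty sets $I\subseteq\N$, such that $C(K_{\A_I})$ is isomorphic to a quotient of a subspace of $C(K_{\A_J})$ if and only if $I\subseteq J$. In particular, continuum many of these spaces are pairwise incomparable.
\end{corollary}

By joining members of the family in pairs, a device due to Mr\'owka \cite{Mr}, we can replace multiplications by scalars. The result is a Borel counterpart of the theorem of Koszmider and Laustsen.

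\begin{theorem}\label{th:scalar}
There are a Borel almost disjoint family $\G$ and a two-to-one Borel map $x\mapsto G_x$ from the Cantor set onto $\G$ with the following property. For each operator $T$ on $X_\G$ there are $\lambda\in\K$ and a meagre subset $M$ of the Cantor set such that
\[
 (Tf)(G_x)=\lambda f(G_x)\qquad(f\in X_\G,\ x\notin M).
\]
\end{theorem}

Having few operators would mean that $M$ can always be taken countable. This is impossible for a Borel family, so the answer to Question~\ref{q}(c) is negative. Let $\T$ denote the family of branches of the binary tree.

\begin{proposition}\label{prop:many-operators}
If $\A$ is an uncountable Borel almost disjoint family, then $X_\A$ contains a $1$-complemented isometric copy of $X_\T$. Consequently, $X_\A$ is the direct sum of two non-separable closed subspaces.
\end{proposition}

We derive this proposition from a theorem of Todor\v{c}evi\'c \cite{To} by a fusion argument.

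The proof of Theorem~\ref{th:main} does not enumerate operators. We place a finite set system at each node of a tree, chosen so that it cannot be reproduced by bounded linear combinations of sets from the other nodes. The Baire category theorem shows that an operator violating the theorem would reproduce some of these systems. The use of rapidly growing finite blocks to rule out an isomorphism with the square goes back to Figiel \cite{Fi}. As in \cite{Ko,KL}, we study an operator through the measures it assigns to the isolated points.

\section{Organisation and notation}\label{sec:notation}

The field $\K$ is either $\mathbb R$ or $\mathbb C$, operators are bounded and linear, and $\N=\{1,2,\ldots\}$. Finite powers of a Banach space, including $\K^a$, carry the maximum norm. A scalar or vector is \emph{rational} if the real and imaginary parts of its coordinates are rational. For standard facts about Borel sets and category we refer to \cite{Ke}.

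Let $\A$ be a non-empty almost disjoint family on $\Omega$. In the space $\Omega\cup\A$, the points of $\Omega$ are isolated, and the basic neighbourhoods of $A\in\A$ are the sets $\{A\}\cup(A\setminus F)$ with $F$ finite. Its one-point compactification is $K_\A$. Restriction to $\Omega$ gives the identification
\[
 X_\A=\overline{\operatorname{span}}\bigl(c_0(\Omega)\cup\{1_A:A\in\A\}\bigr)\subseteq\ell_\infty(\Omega),
\]
under which $f(A)$ is the limit of $f$ along $A$. Since $K_\A$ is scattered, $X_\A^*=\ell_1(\Omega\cup\A)$. Multiplication by $1_A$ projects $X_\A$ onto a copy of $c$, so $C(K_\A)=X_\A\oplus\K$ is isomorphic to $X_\A$.

If $\A$ is Borel, give it a Polish topology finer than the one inherited from $2^\Omega$. The functions $1_A$ and $1_{\{\omega\}}$ then embed $K_\A$ into the space of functions on the topological sum of $\A$ and the discrete space $\Omega$. Points of $\Omega$ become continuous functions, points of $\A$ become indicators of singletons, and $\infty$ becomes zero. Thus $K_\A$ is a separable Rosenthal compactum.

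Section~\ref{sec:prelim} contains the finite combinatorics and the definition of the family. Theorem~\ref{th:main} is proved in Section~\ref{sec:proof}, and the remaining results in Section~\ref{sec:applications}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Finite set systems.}

Let $\HH$ be a family of non-empty subsets of a finite set $E$. A \emph{cycle of length} $l\geq2$ consists of distinct points $e_1,\ldots,e_l$ and distinct sets $H_1,\ldots,H_l\in\HH$ with $e_i,e_{i+1}\in H_i$, where $e_{l+1}=e_1$. A system without short cycles is easy to describe on small sets.

\begin{lemma}\label{lmm:forest}
Suppose that $\HH$ has no cycle of length at most $\gamma$, and let $F\subseteq E$ have at most $\gamma$ elements. Then $F$ has a linear order in which $H\cap F$ is a union of at most two intervals for every $H\in\HH$.
\end{lemma}

\begin{proof}
The bipartite incidence graph between $F$ and the members of $\HH$ meeting $F$ is a forest. Root each component at a point of $F$. If $H$ meets $F$, then $H\cap F$ consists of the parent of $H$ and the children of $H$. Distinct members of $\HH$ have disjoint sets of children, so we can order $F$ in such a way that each set of children is an interval.
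\end{proof}

We need systems of this kind which have no similar description on the whole of $E$, even when many orders are allowed.

\begin{definition}
Suppose that $m$ linear orders on $E$ are given. Cut each of them into at most $m$ intervals, and call an intersection of $m$ of these intervals, one from each order, a \emph{cell}. A subset of $E$ is \emph{simple} for the given orders if it is a union of cells for some choice of the cuts.
\end{definition}

The next lemma is proved by counting, in the tradition of the Erd\H{o}s--Hajnal construction of set systems without short cycles \cite{EH}.

\begin{lemma}\label{lmm:system}
For all integers $m,\gamma\geq2$ there are a finite set $E$ with $|E|\geq2$ and a family $\HH$ of non-empty subsets of $E$, containing all singletons, such that:
\begin{enumerate}[label=(\alph*)]
\item $\HH$ has no cycle of length at most $\gamma$;
\item for any $m$ linear orders on $E$, some member of $\HH$ is not simple.
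\end{enumerate}
\end{lemma}

\begin{proof}
Put $r=m^2+1$ and let $E$ have $N$ elements, where $N\geq4r(2r^2)^\gamma$. We choose $r$-element sets $H_1,\ldots,H_N$ successively, keeping each point in at most $2r$ of them.

Suppose that $H_1,\ldots,H_{i-1}$ have been chosen. At least $N/2$ points belong to fewer than $2r$ of these sets; call them available. Call two points close if they are equal or are joined by a chain of at most $\gamma$ of the chosen sets, in which consecutive sets intersect. Each point is close to at most $(2r^2)^\gamma$ points. Let $H_i$ consist of $r$ available points, no two of which are close. Selecting these one at a time, we have at least $N/4$ choices at each step. Hence the procedure yields at least
\begin{equation}\label{eq:lower}
 \bigl((N/4)^r/r!\bigr)^N
\end{equation}
sequences $(H_1,\ldots,H_N)$. None of them contains a cycle of length at most $\gamma$, since the set chosen last in such a cycle would contain two points that were close when it was chosen.

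For $m$ fixed orders there are at most $(N+1)^{m(m-1)}$ choices of cuts, and each gives at most $m^m$ cells. There are at most $N^{mN}$ choices of the orders. Therefore at most
\begin{equation}\label{eq:upper}
 \bigl(2^{m^m}(N+1)^{m^2}\bigr)^N
\end{equation}
sequences consist of sets which are all simple for the same $m$ orders. As $r>m^2$, the number \eqref{eq:lower} exceeds \eqref{eq:upper} for large $N$. Some sequence thus satisfies (a) and (b). Adding the singletons preserves both properties.
\end{proof}

\subsection{The almost disjoint family.}

Recursively, let $(E_n,\HH_n)$ be given by Lemma~\ref{lmm:system} for the parameters
\[
 \gamma_n=\max\{2,|E_1|,\ldots,|E_{n-1}|\},\qquad m_n=n\gamma_n\qquad(n\in\N).
\]
We may take $E_1,E_2,\ldots$ to be consecutive intervals partitioning $\N\setminus\{1\}$, so that $\min E_n>n$. Make $\N$ into a tree with root $1$ by declaring the elements of $E_n$ to be the children of $n$. Write $p\preceq n$ if $p=n$ or $p$ is an ancestor of $n$.

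Let $P$ be the set of infinite branches of this tree, regarded as subsets of $\N$. The sets $[n]=\{x\in P:n\in x\}$ form a base for a topology in which $P$ is a Cantor set. We shall use the following observation several times:
\begin{equation}\label{eq:ancestor}
 \text{if $[p]$ meets $[e]$ for every $e\in E_n$, then $p\preceq n$.}
\end{equation}
Indeed, $p$ then lies on two branches which separate immediately after $n$.

Define
\[
 \Omega=\bigcup_{n\in\N}\HH_n,\qquad
 A_x=\{H\in\Omega:H\cap x\neq\emptyset\},\qquad
 \A=\{A_x:x\in P\}.
\]
Thus
\begin{equation}\label{eq:trace}
 A_x\cap\HH_n=
 \begin{cases}
 \{H\in\HH_n:e\in H\}&\text{if $x\in[e]$ with $e\in E_n$},\\
 \emptyset&\text{if $x\notin[n]$}.
 \end{cases}
\end{equation}
Since $\HH_n$ is finite and contains the singletons of $E_n$, the sets $A_x$ are infinite and pairwise almost disjoint. The map $x\mapsto A_x$ is continuous and injective, so it is a homeomorphism of $P$ onto $\A\subseteq2^\Omega$.

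\begin{lemma}\label{lmm:order}
Let $n\in\N$ and let $\varphi\colon E_n\to P$ be any map. Then $E_n$ has a linear order in which
\[
 \{e\in E_n:H\in A_{\varphi(e)}\}
\]
is a union of at most $\gamma_n$ intervals for every $H\in\Omega\setminus\HH_n$.
\end{lemma}

\begin{proof}
For $p\in\N$, let $F_p$ consist of the elements of $E_p$ lying on some branch $\varphi(e)$. If $p>n$, then $|F_p|\leq|E_n|\leq\gamma_p$, and we order $F_p$ by Lemma~\ref{lmm:forest}. If $p\leq n$, we order $F_p$ arbitrarily, noting that $|F_p|\leq\gamma_n$ when $p<n$. Thus, whenever $p\neq n$ and $H\in\HH_p$, the set $H\cap F_p$ is a union of at most $\gamma_n$ intervals of $F_p$.

These orders induce a lexicographic order on $\varphi[E_n]$. Order $E_n$ so that $\varphi$ is non-decreasing. For each interval $J$ of $F_p$, the branches in $\varphi[E_n]$ which meet $J$ form an interval, and hence so does their preimage under $\varphi$. The result follows.
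\end{proof}

For $\nu\in\ell_1(\Omega)$ and $S\subseteq\Omega$, write $\nu(S)=\sum_{H\in S}\nu(H)$. We can now make precise the assertion that $\HH_n$ cannot be reproduced from the other systems.

\begin{proposition}\label{prop:key}
Let $k\in\N$ and $n\geq17k^2$, and let $\varphi_1,\ldots,\varphi_k\colon E_n\to P$ be maps. Then there is $H\in\HH_n$ such that
\[
 \max_{e\in E_n}\Bigl|1_H(e)-c-\sum_{i=1}^k\nu_i\bigl(A_{\varphi_i(e)}\setminus\HH_n\bigr)\Bigr|>\frac13
\]
for every $c\in\K$ and all $\nu_1,\ldots,\nu_k\in\ell_1(\Omega)$ of norm at most $k$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lmm:order} to each $\varphi_i$, and add arbitrary orders to obtain $m_n$ orders on $E_n$. Choose $H\in\HH_n$ which is not simple for them. Suppose that the inequality fails for some $c,\nu_1,\ldots,\nu_k$, and put
\[
 v_i(e)=\nu_i\bigl(A_{\varphi_i(e)}\setminus\HH_n\bigr).
\]
The indicator of a union of at most $\gamma_n$ intervals has total variation at most $2\gamma_n$. Hence $v_i$ has total variation at most $2k\gamma_n$ in the $i$th order.

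Go through $E_n$ in this order, starting a new interval whenever $v_i$ differs by more than $1/(8k)$ from its value at the start of the current one. This produces at most $1+16k^2\gamma_n\leq m_n$ intervals, and the oscillation of $v_i$ on each is at most $1/(4k)$. Leave the added orders uncut. If $e$ and $e'$ lie in the same cell, then
\[
 |1_H(e)-1_H(e')|\leq\frac23+\sum_{i=1}^k|v_i(e)-v_i(e')|\leq\frac23+\frac14<1.
\]
So $H$ is a union of cells, contrary to its choice.
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

Write $X=X_\A$ and abbreviate $f(A_x)$ to $f(x)$. For $Q\subseteq P$, let $X_Q$ be the closed linear span of $c_0(\Omega)$ and $\{1_{A_x}:x\in Q\}$.

Given $f\in X^a$, $x\in P$ and $\delta>0$, there are a finitely supported $u\colon\Omega\to\K^a$, branches $z_1,\ldots,z_k\neq x$ and vectors $\xi_1,\ldots,\xi_k\in\K^a$ such that
\begin{equation}\label{eq:approx}
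 \Bigl\lVert f-u-1_{A_x}f(x)-\sum_{i=1}^k1_{A_{z_i}}\xi_i\Bigr\rVert<\delta.
\end{equation}
Indeed, approximate $f$ to within $\delta/2$ by a finite combination of the generators. The coefficient of $1_{A_x}$ is then within $\delta/2$ of $f(x)$, and we replace it by $f(x)$.

The following lemma will give both Theorem~\ref{th:main} and Theorem~\ref{th:scalar}.

\begin{lemma}\label{lmm:classes}
Let $Y\subseteq X^a$ be a closed subspace, let $T\colon Y\to X$ be an operator and let $\varepsilon>0$. Then $Y\times P$ has a partition into countably many classes with the following property. For any classes $\mathcal C,\mathcal C'$, there are only finitely many $n$ for which one can choose $(f_e,x_e)\in\mathcal C$ and $(f'_e,x'_e)\in\mathcal C'$, for all $e\in E_n$, such that
\begin{equation}\label{eq:forbidden}
 x_e,x'_e\in[e],\qquad f_e(x_e)=f'_e(x'_e),\qquad
 |(Tf_e)(x_e)-(Tf'_e)(x'_e)|>\varepsilon.
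\end{equation}
\end{lemma}

\begin{proof}
After rescaling $T$ and $\varepsilon$, assume that $\norm T\leq1$. Put $\delta=\varepsilon/26$.

\smallskip\noindent(1) \emph{The measures.}
For each $H\in\Omega$, extend $f\mapsto(Tf)(H)$ to a functional $\mu_H$ on $X^a$ of norm at most one. Each $\mu_H$ is an $a$-tuple of elements of $\ell_1(\Omega\cup P)$, so all of them are supported by $\Omega\cup C$ for one countable set $C\subseteq P$. For $\xi\in\K^a$, define $\mu_H^\xi\in\ell_1(\Omega)$ by $\mu_H^\xi(\omega)=\mu_H(1_{\{\omega\}}\xi)$. Then $\mu_H^\xi$ depends linearly on $\xi$, and
\begin{equation}\label{eq:measures}
 \norm{\mu_H^\xi}\leq\norm\xi,\qquad
 \mu_H(1_{A_z}\xi)=\mu_H^\xi(A_z)\quad(z\notin C).
\end{equation}
Fix a countable dense subset $D$ of the separable space $X_C^a$.

\smallskip\noindent(2) \emph{The partition.}
For $x\in C$, let $Y\times\{x\}$ be a class. Such a class cannot occur in \eqref{eq:forbidden}, since $|E_n|\geq2$.

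Now let $f\in Y$ and $x\notin C$. We can choose $u\in D$, an integer $k\geq0$, rational $\xi_0,\ldots,\xi_k\in\K^a$, a rational $\lambda\in\K$, branches $z_1,\ldots,z_k\notin C$ and a node $p\in x$ such that:
\begin{enumerate}[label=(\roman*)]
\item $\bigl\lVert f-u-1_{A_x}f(x)-\sum_{i=1}^k1_{A_{z_i}}\xi_i\bigr\rVert\leq\delta$;
\item $\norm{f(x)-\xi_0}\leq\delta$ and $|(Tf)(x)-\lambda|\leq\delta$;
\item $z_1,\ldots,z_k\notin[p]$;
\item $|(Tf)(H)-\lambda1_{A_x}(H)|\leq2\delta$ whenever $p\preceq n$ and $H\in\HH_n$.
\end{enumerate}
For (i), use \eqref{eq:approx}, absorb into $u$ the terms with $z_i\in C$, and perturb $u$ and the remaining coefficients. Condition (ii) is a matter of rational approximation. Since $z_i\neq x$, condition (iii) holds for all sufficiently large $p\in x$. For (iv), apply \eqref{eq:approx} to $Tf$. By \eqref{eq:trace}, if $p\in x$ is large enough, every term of this approximation other than $1_{A_x}(Tf)(x)$ vanishes on $\HH_n$ for all $n\succeq p$.

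Make one such choice for every $(f,x)$. Put two pairs in the same class if they have the same data $(u,k,\xi_0,\ldots,\xi_k,\lambda,p)$. The branches $z_i$ are not part of the data, so there are countably many classes.

\smallskip\noindent(3) \emph{The estimate.}
Suppose that \eqref{eq:forbidden} holds for $\mathcal C,\mathcal C'$ and $n$. Use unprimed symbols for the data of $\mathcal C$ and primed symbols for those of $\mathcal C'$. By \eqref{eq:ancestor}, $p,p'\preceq n$. Put $\varphi_0(e)=x_e$, and let $\varphi_1(e),\ldots,\varphi_k(e)$ be the branches chosen for $(f_e,x_e)$. Define $\varphi'_0,\ldots,\varphi'_{k'}$ likewise.

Let $H\in\HH_n$ and $e\in E_n$. By \eqref{eq:trace} and (iii), we have $1_{A_{x_e}}(H)=1_H(e)$ and $A_{\varphi_i(e)}\cap\HH_n=\emptyset$ for $i\geq1$. Apply $\mu_H$ to the expression in (i), and use (iv) and \eqref{eq:measures}. Split $A_{x_e}$ into its parts inside and outside $\HH_n$, and on the latter part use (ii) to replace $f_e(x_e)$ by $\xi_0$. This gives
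\begin{equation}\label{eq:estimate}
 \Bigl|\lambda1_H(e)-w_H(e)-\mu_H(u)
 -\sum_{i=0}^k\mu_H^{\xi_i}\bigl(A_{\varphi_i(e)}\setminus\HH_n\bigr)\Bigr|\leq4\delta,
\end{equation}
where
\[
 w_H(e)=\mu_H^{f_e(x_e)}\bigl(\{H'\in\HH_n:e\in H'\}\bigr).
\]
Since $f_e(x_e)=f'_e(x'_e)$, the primed version of \eqref{eq:estimate} contains the same term $w_H(e)$. Moreover, (ii) and \eqref{eq:forbidden} give $|\lambda-\lambda'|>\varepsilon-2\delta=24\delta$.

Subtract the two expressions and divide by $\lambda-\lambda'$. For every $H\in\HH_n$, we obtain an approximation of $1_H$ to within $1/3$ of the form considered in Proposition~\ref{prop:key}. It uses the $k+k'+2$ maps $\varphi_i,\varphi'_i$, which do not depend on $H$, and measures of norm at most $\norm{\xi_i}/(24\delta)$ or $\norm{\xi'_i}/(24\delta)$. Let $L$ be an integer bounding these norms and $k+k'+2$. Adding zero terms if necessary, Proposition~\ref{prop:key} gives $n<17L^2$. As $L$ depends only on the two classes, the lemma follows.
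\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $M$ be the set of $x\in P$ for which there is $f_x\in Y$ with $f_x(x)=0$ and $(Tf_x)(x)=1$. We must show that $M$ is meagre.

Suppose otherwise, and apply Lemma~\ref{lmm:classes} with $\varepsilon=1/2$. There are classes $\mathcal C,\mathcal C'$ and a non-meagre set $B\subseteq M$ such that $(f_x,x)\in\mathcal C$ and $(0,x)\in\mathcal C'$ for every $x\in B$. The closure of $B$ contains some $[q]$. For any $n\succeq q$ we may therefore choose $x_e\in B\cap[e]$ for all $e\in E_n$. The pairs $(f_{x_e},x_e)$ and $(0,x_e)$ satisfy \eqref{eq:forbidden}. There are infinitely many such $n$, which contradicts the lemma.
\end{proof}

\section{Applications}\label{sec:applications}

We first prove the two corollaries, and then turn to the question of how few operators a Borel family can admit.

\subsection{Squares and isomorphism classes.}

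\begin{lemma}\label{lmm:subquotient}
Let $Q,R\subseteq P$ with $Q$ non-meagre, and let $a,b\in\N$. If $X_Q^b$ is isomorphic to a quotient of a subspace of $X_R^a$, then $b\leq a$ and $Q\setminus R$ is meagre.
\end{lemma}

\begin{proof}
Let $T$ map a closed subspace $Y\subseteq X_R^a$ onto $X_Q^b$. Apply Theorem~\ref{th:main} to the $b$ coordinates of $T$, and let $M$ be the union of the resulting meagre sets. For $x\in Q\setminus M$, the linear map $f\mapsto(Tf)(x)$ takes $Y$ onto $\K^b$ and factors through $f\mapsto f(x)$. The latter map has rank at most $a$, and it is zero if $x\notin R$. Hence $b\leq a$ and $Q\setminus M\subseteq R$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:square}]
Take $K=K_\A$. The first assertion is Lemma~\ref{lmm:subquotient} with $Q=R=P$.

For an operator $T$ on $X$, put $g_T(x)=(T1_{A_x})(x)$. Applying Theorem~\ref{th:main} to $f-f(x)1_{A_x}$ shows that
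\[
 (Tf)(x)=g_T(x)f(x)\qquad(f\in X)
\]
for all $x$ outside a meagre set. Thus $T\mapsto g_T$ is a unital homomorphism into the algebra of scalar functions on $P$ modulo meagre sets. This algebra is non-zero and has no non-zero nilpotent elements. If $X$ were isomorphic to $Z^n$ with $n\geq2$, the off-diagonal matrix units would be sent to zero. So would the identity, which is a sum of products of them. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:many}]
Fix a branch $x^*=\{p_1<p_2<\cdots\}$ and choose $n_i\in E_{p_i}\setminus\{p_{i+1}\}$. The sets $[n_i]$ are pairwise disjoint and converge to $x^*$. Hence
\[
 Q_I=\{x^*\}\cup\bigcup_{i\in I}[n_i]
\]
is closed, and so is $\A_I=\{A_x:x\in Q_I\}$. If $I\subseteq J$, then $X_{Q_I}\subseteq X_{Q_J}$. Otherwise $Q_I\setminus Q_J$ contains a non-empty open set, and Lemma~\ref{lmm:subquotient} applies. The last assertion follows by taking continuum many pairwise incomparable subsets of $\N$.
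\end{proof}

\subsection{Few operators up to a meagre set.}

Call a non-empty closed set $Q\subseteq P$ \emph{rich} if, for every non-empty relatively open $W\subseteq Q$, there are infinitely many $n$ such that $W$ meets $[e]$ for all $e\in E_n$. A rich set has no isolated points, so it is homeomorphic to the Cantor set. Every $[p]$ contains a nowhere dense rich set: take the branches through $p$ which, from each node $n\succeq p$ of odd height, continue to $\min E_n$.

\begin{proof}[Proof of Theorem \ref{th:scalar}]
By recursion over the pairs of nodes, choose nowhere dense rich sets $Q_{p,q}\subseteq[p]$ and $Q'_{p,q}\subseteq[q]$, all pairwise disjoint. Let $h$ interchange $Q_{p,q}$ and $Q'_{p,q}$ by a homeomorphism and its inverse. The rest of $P$ is an uncountable Borel set, so it admits a Borel involution without fixed points. We thus obtain a Borel involution $h$ of $P$ without fixed points. Put
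\[
 G_x=A_x\cup A_{h(x)},\qquad\G=\{G_x:x\in P\}.
\]
The family $\G$ is almost disjoint. It is Borel, being the image of $P$ under a two-to-one Borel map. Also, $X_\G\subseteq X$ and $f(G_x)=f(x)=f(h(x))$ for $f\in X_\G$.

Let $T$ be an operator on $X_\G$. Write $f_x=1_{G_x}$ and $g(x)=(Tf_x)(x)$, so that $g\circ h=g$. Theorem~\ref{th:main}, applied to $f-f(x)f_x$, gives $(Tf)(x)=g(x)f(x)$ for all $f\in X_\G$ and all $x$ outside a fixed meagre set. It remains to show that $g$ is constant on a comeagre set.

Let $B\subseteq P$ be non-meagre and let $\varepsilon>0$. We claim that there are $x_0\in B$ and a node $p$ such that
\begin{equation}\label{eq:claim}
 \{x\in Q:|g(x)-g(x_0)|>2\varepsilon\}\text{ is meagre in $Q$ for every rich $Q\subseteq[p]$.}
\end{equation}
Take the partition from Lemma~\ref{lmm:classes}. Choose a non-meagre $B_0\subseteq B$ such that $g[B_0]$ has diameter at most $\varepsilon$ and the pairs $(f_x,x)$, for $x\in B_0$, lie in a single class. Let $x_0\in B_0$ and let $[p]$ lie in the closure of $B_0$.

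Suppose that \eqref{eq:claim} fails for a rich set $Q\subseteq[p]$. The set in \eqref{eq:claim} then has a subset $B_1$ whose closure contains a non-empty relatively open $W\subseteq Q$, and for which the pairs $(f_x,x)$ lie in a single class. For infinitely many $n$, the set $W$ meets every $[e]$ with $e\in E_n$. For such $n$ we have $p\preceq n$ by \eqref{eq:ancestor}, so we can choose $x_e\in B_0\cap[e]$ and $x'_e\in B_1\cap[e]$. Now
\[
 f_{x_e}(x_e)=1=f_{x'_e}(x'_e),\qquad|g(x_e)-g(x'_e)|>\varepsilon.
\]
This contradicts Lemma~\ref{lmm:classes} and proves the claim.

Apply the claim to two non-meagre sets $B$ and $B'$, obtaining $(x_0,p)$ and $(x'_0,q)$. Since $h$ is a homeomorphism of $Q_{p,q}$ onto $Q'_{p,q}$, there is $x\in Q_{p,q}$ with
\[
 |g(x)-g(x_0)|\leq2\varepsilon,\qquad|g(h(x))-g(x'_0)|\leq2\varepsilon.
\]
Hence $|g(x_0)-g(x'_0)|\leq4\varepsilon$. As $\varepsilon$ was arbitrary, the images under $g$ of any two non-meagre sets are at distance zero.

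Since $\K$ is Lindel\"of, there is $\lambda\in\K$ all of whose neighbourhoods have non-meagre preimage under $g$. It follows that $\{x:|g(x)-\lambda|>1/j\}$ is meagre for every $j\in\N$. Thus $g=\lambda$ on a comeagre set.
\end{proof}

\subsection{Decompositions for arbitrary Borel families.}

Identify $K_\T$ with $2^{<\N}\cup2^\N\cup\{\infty\}$. We use the following theorem of Todor\v{c}evi\'c, which builds on work of Krawczyk \cite{Kr}.

\begin{theorem}[\cite{To}]\label{th:todorcevic}
Let $K$ be a Rosenthal compactum with a countable dense subset $D$, and let $y\in K$ be a point which is not a $G_\delta$. Then there is a homeomorphic embedding $\Phi\colon K_\T\to K$ with $\Phi(\infty)=y$ and $\Phi[2^{<\N}]\subseteq D$.
\end{theorem}

Call $\sigma\colon2^{<\N}\to2^{<\N}$ a \emph{tree embedding} if $\sigma(s)\subseteq\sigma(t)$ holds exactly when $s\subseteq t$. It extends to a homeomorphic embedding of $K_\T$ into itself which fixes $\infty$. In this subsection, $[s]$ denotes the set of elements of $2^\N$ extending $s$.

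\begin{proof}[Proof of Proposition \ref{prop:many-operators}]
Let $\A$ now be any uncountable Borel almost disjoint family on $\N$. Each neighbourhood of $\infty$ contains all but finitely many points of $\A$, so $\infty$ is not a $G_\delta$. Take $\Phi$ from Theorem~\ref{th:todorcevic}, with $D=\N$ and $y=\infty$.

For $z\in2^\N$, the point $B_z=\Phi(z)$ belongs to $\A$. It is the unique member of $\A$ containing $\Phi(z|n)$ for all large $n$. Thus $z\mapsto B_z$ is an injection with Borel graph, and so it is continuous on a dense $G_\delta$ set, where $\A$ carries the product topology. Composing $\Phi$ with a tree embedding whose branches lie in that set, we may assume that $z\mapsto B_z$ is continuous.

Enumerate $2^{<\N}$ as $s_0,s_1,\ldots$ in order of non-decreasing length. Put $L_0=\{\emptyset\}$ and
\[
 L_{j+1}=(L_j\setminus\{s_j\})\cup\{s_j0,s_j1\}.
\]
We choose integers $0=r_0<r_1<\cdots$ and, for each $j$, pairwise incomparable nodes $\tau_j(s)$, $s\in L_j$, such that:
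\begin{enumerate}[label=(\roman*)]
\item $B_z\cap[1,r_j]$ is constant for $z\in[\tau_j(s)]$;
\item $B_z\cap B_w\subseteq[1,r_j]$ if $z\in[\tau_j(s)]$, $w\in[\tau_j(t)]$ and $s\neq t$;
\item $\tau_{j+1}(t)$ properly extends $\tau_j(s)$ if $s\in L_j$, $t\in L_{j+1}$ and $s\subseteq t$.
\end{enumerate}
Start with $\tau_0(\emptyset)=\emptyset$. At stage $j$, take two incomparable extensions $u,v$ of $\tau_j(s_j)$. The closed sets $\{(z,w):B_z\cap B_w\subseteq[1,r]\}$, for $r>r_j$, cover $[u]\times[v]$. The Baire category theorem gives $r_{j+1}$ and extensions of $u,v$ satisfying (ii) for the two new nodes. For all other pairs, (ii) is inherited. By continuity, we can extend all the nodes further to obtain (i) and (iii).

The formula $\sigma(s_j)=\tau_j(s_j)$ defines a tree embedding. Replace $\Phi$ by $\Phi\circ\sigma$, and relabel the sets $B_z$ accordingly. Let $r_j<k\leq r_{j+1}$. By (i), the set $\{z:k\in B_z\}$ is a union of sets $[t]$ with $t\in L_{j+1}$. By (ii), it lies in a single $[s]$ with $s\in L_j$. It is therefore either empty or equal to $[t(k)]$ for some $t(k)\in L_j\cup L_{j+1}$. The partial map $k\mapsto t(k)$ is finite-to-one.

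Define a contraction $V\colon X_\T\to\ell_\infty$ by
\[
 (Vf)(k)=
 \begin{cases}
 f(s)&\text{if $k=\Phi(s)$ with $s\in2^{<\N}$},\\
 f(t(k))&\text{if $k\notin\Phi[2^{<\N}]$ and $t(k)$ is defined},\\
 0&\text{otherwise}.
 \end{cases}
\]
It takes finitely supported functions to finitely supported functions. The image of the indicator of a branch $z$ agrees with $1_{B_z}$ outside $\Phi[2^{<\N}]$. It also agrees with $1_{B_z}$ at all but finitely many points of $\Phi[2^{<\N}]$. Indeed, $\Phi^{-1}[B_z\cup\{B_z\}]$ is a compact open subset of $K_\T$ whose only non-isolated point is $z$. Hence $V$ maps $X_\T$ into $X_\A$.

The contraction $U\colon X_\A\to X_\T$ given by $Uf=f\circ\Phi$ satisfies $UV=\mathrm{Id}$. So $V$ is an isometry and $VU$ is a norm-one projection onto its range. Finally, multiplication by the indicator of the nodes beginning with $0$ is a projection on $X_\T$ with non-separable range and kernel. This gives the required decomposition of $X_\A$.
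\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} C. Bessaga and A. Pe{\l}czy\'nski, \emph{Spaces of continuous functions. IV}, Studia Math. \textbf{19} (1960), 53--62.

\bibitem{CCMPS} F. Cabello S\'anchez, J. M. F. Castillo, W. Marciszewski, G. Plebanek and A. Salguero-Alarc\'on, \emph{Sailing over three problems of Koszmider}, J. Funct. Anal. \textbf{279} (2020), 108571.

\bibitem{EH} P. Erd\H{o}s and A. Hajnal, \emph{On chromatic number of graphs and set-systems}, Acta Math. Acad. Sci. Hungar. \textbf{17} (1966), 61--99.

\bibitem{Fi} T. Figiel, \emph{An example of infinite dimensional reflexive Banach space non-isomorphic to its Cartesian square}, Studia Math. \textbf{42} (1972), 295--306.

\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Some remarks on weakly compactly generated Banach spaces}, Israel J. Math. \textbf{17} (1974), 219--230.

\bibitem{Ke} A. S. Kechris, \emph{Classical descriptive set theory}, Graduate Texts in Mathematics 156, Springer, 1995.

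\bibitem{Ko} P. Koszmider, \emph{On decompositions of Banach spaces of continuous functions on Mr\'owka's spaces}, Proc. Amer. Math. Soc. \textbf{133} (2005), 2137--2146.

\bibitem{KL} P. Koszmider and N. J. Laustsen, \emph{A Banach space induced by an almost disjoint family, admitting only few operators and decompositions}, Adv. Math. \textbf{381} (2021), 107613.

\bibitem{Kr} A. Krawczyk, \emph{On the Rosenthal compacta and analytic sets}, Proc. Amer. Math. Soc. \textbf{115} (1992), 1095--1100.

\bibitem{Ma88} W. Marciszewski, \emph{A function space $C(K)$ not weakly homeomorphic to $C(K)\times C(K)$}, Studia Math. \textbf{88} (1988), 129--137.

\bibitem{Ma89} W. Marciszewski, \emph{On a classification of pointwise compact sets of the first Baire class functions}, Fund. Math. \textbf{133} (1989), 195--209.

\bibitem{MP09} W. Marciszewski and R. Pol, \emph{On Banach spaces whose norm-open sets are $F_\sigma$-sets in the weak topology}, J. Math. Anal. Appl. \textbf{350} (2009), 708--722.

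\bibitem{MP12} W. Marciszewski and R. Pol, \emph{On Borel almost disjoint families}, Monatsh. Math. \textbf{168} (2012), 545--562.

\bibitem{Mi} A. A. Milutin, \emph{Isomorphism of the spaces of continuous functions over compact sets of the cardinality of the continuum}, Teor. Funkci\u{\i} Funkcional. Anal. i Prilo\v{z}en. \textbf{2} (1966), 150--156.

\bibitem{Mr} S. Mr\'owka, \emph{Some set-theoretic constructions in topology}, Fund. Math. \textbf{94} (1977), 83--92.

\bibitem{Se} Z. Semadeni, \emph{Banach spaces non-isomorphic to their Cartesian squares. II}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. \textbf{8} (1960), 81--84.

\bibitem{To} S. Todor\v{c}evi\'c, \emph{Compact subsets of the first Baire class}, J. Amer. Math. Soc. \textbf{12} (1999), 1179--1212.

\end{thebibliography}

\end{document}
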